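# A short proof of the dévissage of $F$-complexes of arithmetic $\mathcal D$-modules into overconvergent $F$-isocrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Caro's theorem that overholonomic, or merely overcoherent, $F$-complexes on a proper smooth formal scheme admit a dévissage into overconvergent $F$-isocrystals. We also reprove the generic equivalence between overconvergent and overcoherent $F$-isocrystals on which it rests. The key lemma says that coherence with overconvergent singularities along a divisor depends only on the trace of the divisor on the support. It lets us push forward to a projective space instead of descending from an alteration.

**Keywords.** Arithmetic $\mathcal D$-modules, overconvergent isocrystals, overcoherence, Frobenius.

**Contents.** Introduction. 1. Coherence with overconvergent singularities. 2. Overcoherent $F$-isocrystals. 3. Dévissage of overcoherent $F$-complexes.

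## Introduction

Over the complex numbers, a holonomic complex of $\mathcal D$-modules is assembled from finitely many vector bundles with connection, carried by smooth locally closed subvarieties. Constructible $\ell$-adic sheaves are assembled from lisse sheaves in the same way. For Berthelot's arithmetic $\mathcal D$-modules the building blocks are the overconvergent $F$-isocrystals, and the corresponding statement is the main theorem of Caro's paper [Car06a]. Our aim is to give it a short proof.

Let $\mathcal P$ be a proper smooth formal scheme and $\mathcal E$ an overcoherent $F$-complex on $\mathcal P$. It was known before [Car06a] that, on a small smooth open subset $Y$ of its support, $\mathcal E$ is given by *convergent* $F$-isocrystals. What has to be shown is that, after shrinking $Y$, the overcoherent $F$-modules with this property correspond exactly to the *overconvergent* $F$-isocrystals on $Y$. The obstacle is that the closure of $Y$ may be singular.

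Caro develops $\mathcal D$-modules on weak formal schemes in order to construct a functor $\mathrm{sp}_{Y+}$. He compares it with a second functor, available for smooth compactifications, checks its compatibility with Frobenius, and obtains a quasi-inverse by descent along an alteration. Building on this, [Car07] treats all smooth varieties and all overcoherent $F$-complexes. The paper [Car11a] removes the Frobenius structure, again using alterations, together with Shiho's proper descent. Another construction of $\mathrm{sp}_+$ is due to Abe and Lazda [AL22].

Here we shrink $Y$ until there is a finite étale morphism $b\colon Y\to W$, where $W$ is the complement of a hypersurface in a projective space. On $W$, Berthelot's description of overconvergent isocrystals applies. Adjunction then shows that each module on $Y$ is the kernel of a map between modules pulled back from $W$. By Kedlaya's full faithfulness theorem, it follows that the two categories to be compared are equivalent to the same full subcategory of $F\text{-}\mathrm{Isoc}(Y/K)$. So no functor has to be built by hand, and no compatibility of direct images or duality with Frobenius has to be checked.

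For this argument we must pass from a divisor of $\mathcal P$ to the hypersurface. On the product of the two ambient spaces, these divisors agree only along the singular closure of $Y$. Proposition 1.2.1 shows that this is enough.

Several ideas come from earlier work. Reduction by finite étale maps to affine space is due to Kedlaya [Ked05]. The closest use of it in the present theory is [Car11b], which treats projective $\mathcal P$ by means of Mebkhout–Narváez operators and takes the equivalence of [Car11a] as an input. The change of ambient space (2.1.4), the recognition of an object by its convergent restriction, and the final induction follow [Car06a]. Proposition 1.2.1 extends to singular supports an argument given for smooth ones in [Car06a, 1.4.12].

The first part lists the results we quote and proves two coherence statements. None of the quoted results depends on [Car06a]. The second part proves the equivalence (2.2.6 and 2.3.3), and the third deduces the dévissage (3.1.2 and 3.1.3). Apart from its role in the foundations, through 1.1.7(a), de Jong's theorem appears only in 2.3.2. There it supplies a geometric side condition which is part of Caro's definition of dévissage and which our arguments never use.

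**Notations.** Let $\mathcal V$ be a complete discrete valuation ring of mixed characteristic $(0,p)$, with perfect residue field $k$ and fraction field $K$. We fix a power $F$ of Frobenius and a lift of it to $\mathcal V$. Formal schemes are smooth, separated and quasi-compact over $\mathcal V$, and their special fibres are denoted by the corresponding roman letters. Varieties are reduced. A divisor is identified with its support and may be empty.

For a divisor $T$ of $P$ we put $\mathcal O_T=\mathcal O_{\mathcal P}({}^\dagger T)_{\mathbb Q}$ and $\mathcal D_T=\mathcal D^\dagger_{\mathcal P}({}^\dagger T)_{\mathbb Q}$, and we write $\mathbb D_T$ for the $\mathcal D_T$-linear dual. We write $\mathbf D(\mathcal P)$ for Berthelot's category $\underrightarrow{LD}{}^{\,\mathrm b}_{\mathbb Q,\mathrm{qc}}(\widehat{\mathcal D}^{(\bullet)}_{\mathcal P})$, and $\Gamma_Z$ for $\mathbb R\underline\Gamma^\dagger_Z$. An $F$-object is an object $\mathcal E$ with an isomorphism $\mathcal E\to F^*\mathcal E$. The morphisms commuting with these isomorphisms form $\mathrm{Hom}_F$. References to [Car06a] use the numbering of the arXiv version of March 2005.

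## 1. Coherence with overconvergent singularities

### 1.1. Results from the general theory

The formalism of 1.1.1–1.1.5 comes from [Ber96a], [Ber00], [Ber02], [Vir04], [Car04] and [Car06b, §1]. See [Car09, §1] for a summary and [Car16] for a detailed account in $\mathbf D(\mathcal P)$.

**1.1.1** (Operations; [Car04, §2.2], [Car16, §§4–5]). The functors $f^!$ and $f_+$ are defined on the categories $\mathbf D$ and are compatible with composition. For $Z\subset P$ closed there is a functorial triangle $\Gamma_Z\to\mathrm{id}\to({}^\dagger Z)$, which $f^!$ carries to the triangle of $f^{-1}Z$. One has
$$\Gamma_P=\mathrm{id},\qquad \Gamma_Z\Gamma_{Z'}=\Gamma_{Z\cap Z'},\qquad ({}^\dagger Z)({}^\dagger Z')=({}^\dagger Z\cup Z').$$
We say that $\mathcal E$ is *supported on $Z$* if $({}^\dagger Z)\mathcal E=0$. The functor $\Gamma_Z$ is right adjoint to the inclusion of such complexes.

The inverse image $F^*$ commutes with $f^!$, $\Gamma_Z$ and $({}^\dagger Z)$. It does so compatibly with the above triangle and with composition of extraordinary inverse images.

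**1.1.2** (Coherence; [Ber96a, 4.3.10–12], [Ber00, 4.2.4], [Car04, 2.2.9], [Car06b, §1.1], [Car16, §2]). The category $D^{\mathrm b}_{\mathrm{coh}}(\mathcal D_T)$ is a full triangulated subcategory of $\mathbf D(\mathcal P)$. The operations with singularities along a divisor are the restrictions of those of 1.1.1. We call the objects of this subcategory *$T$-coherent*, and omit $T$ when it is empty.

Being $T$-coherent is local on $\mathcal P$ and is preserved by $\mathbb D_T$. The functor $F^*$ is an exact auto-equivalence of $D^{\mathrm b}_{\mathrm{coh}}(\mathcal D_T)$. If $\mathcal E$ is $T$-coherent, then:

- $\Gamma_T\mathcal E=0$;
- $({}^\dagger T')\mathcal E=\mathcal D_{T'}\otimes_{\mathcal D_T}\mathcal E$ is $T'$-coherent for every divisor $T'\supset T$;
- $\mathcal E$ is supported on $Z$ if and only if it vanishes on $\mathcal P\setminus(T\cup Z)$. In particular, $\mathcal E=0$ if it vanishes on $\mathcal P\setminus T$.

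**1.1.3** (Duality and adjunction; [Vir04], [Car06b, §1.2]). Let $f\colon\mathcal P'\to\mathcal P$ be such that $T'=f^{-1}T$ is a divisor.

- If $f$ is smooth, $f^!$ takes $T$-coherent complexes to $T'$-coherent ones.
- If $f$ is proper, $f_+$ takes $T'$-coherent complexes to $T$-coherent ones, and on them $\mathbb D_Tf_+\simeq f_+\mathbb D_{T'}$.
- If $f$ is proper and smooth, $f_+$ is left adjoint to $f^!$ on these categories, and the adjunction commutes with restriction to open subsets of $\mathcal P$.

For $f$ finite étale, $f_+=f_*$ and $f^!=f^*$.

**1.1.4** (Berthelot–Kashiwara theorem; [Ber02, 5.3.3], [Car16, §5.3]). Let $u\colon\mathcal Z\to\mathcal P$ be a closed immersion such that $u^{-1}T$ is a divisor. Then $u_+$ and $u^!$ are quasi-inverse equivalences between $u^{-1}T$-coherent complexes and $T$-coherent complexes supported on $Z$. These equivalences commute with taking cohomology modules. Moreover, $\Gamma_Z\simeq u_+u^!$ on $\mathbf D(\mathcal P)$.

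**1.1.5** (Overcoherence; [Car04, §3.1], [Car16, §5.4]). A $T$-coherent complex $\mathcal E$ is *$T$-overcoherent* if $({}^\dagger Z)f^!\mathcal E$ is $f^{-1}T$-coherent for every smooth $f\colon\mathcal P'\to\mathcal P$ and every divisor $Z$ of $P'$. It suffices to test this on the underlying complexes of $\mathcal D_{f^{-1}T}$-modules.

Overcoherence is preserved by cones, by taking cohomology modules, and by $F^*$, $\Gamma_Z$ and $({}^\dagger Z)$. With divisors as in 1.1.3, it is preserved by $f^!$, and by $f_+$ when $f$ is proper. If $T'\supset T$, then $({}^\dagger T')$ takes $T$-overcoherent complexes to $T'$-overcoherent ones.

**1.1.6** (Isocrystals; [Ber96a, §4.4], [Ber00, §4.6], [Car06b, 2.2.12]). The functor $\mathrm{sp}_*$ identifies isocrystals on $P\setminus T$ overconvergent along $T$ with the coherent $\mathcal D_T$-modules which are $\mathcal O_T$-coherent. It is compatible with inverse images and Frobenius. By a theorem of Berthelot, a coherent $\mathcal D_T$-module is of this kind as soon as its restriction to $\mathcal P\setminus T$ is $\mathcal O_{\mathbb Q}$-coherent.

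For $T=\emptyset$ we obtain the convergent isocrystals, which we regard as $\mathcal D^\dagger_{\mathbb Q}$-modules. They are stable under $\mathbb D$ [Car05].

For a smooth variety $Y$, the category $F\text{-}\mathrm{Isoc}^\dagger(Y/K)$ is abelian. The restriction $E\mapsto\widehat E$ to $F\text{-}\mathrm{Isoc}(Y/K)$ is exact and commutes with inverse images. For $b$ finite étale there is a direct image $b_*$ of overconvergent $F$-isocrystals, with a surjection $b^*b_*E\to E$ [Tsu02, §5.1].

**1.1.7.** Finally, we use three theorems on which the proof in [Car06a] also rests.

(a) [Ber96b] For every divisor $Z$, the sheaf $\mathcal O_Z$ is a coherent $\mathcal D^\dagger_{\mathcal P,\mathbb Q}$-module. Thus $\mathcal O_{\mathcal P,\mathbb Q}$ is overcoherent.

(b) [Ked04] For $Y$ smooth, the functor $F\text{-}\mathrm{Isoc}^\dagger(Y/K)\to F\text{-}\mathrm{Isoc}(Y/K)$ is fully faithful.

(c) [Car06b, 2.2.17] A coherent $F\text{-}\mathcal D^\dagger_{\mathcal Y,\mathbb Q}$-module whose fibres at closed points are finite-dimensional is $\mathcal O_{\mathbb Q}$-coherent on a dense open subset of $\mathcal Y$. By 1.1.5, this applies to overcoherent $F$-modules.

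### 1.2. Independence of the divisor

For a smooth support, the next statement follows directly from 1.1.4. In general we use a graph to place the support inside a smooth hypersurface on which two suitable divisors agree.

**Proposition 1.2.1.** *Let $X\subset P$ be closed, and let $T,T'$ be divisors with $X\cap T=X\cap T'$. A complex $\mathcal E\in\mathbf D(\mathcal P)$ supported on $X$ is $T$-coherent if and only if it is $T'$-coherent. The same holds for overcoherence.*

*Proof.* Suppose that $\mathcal E$ is $T$-coherent. The question is local, so assume that $\mathcal P$ is affine and connected, with $T=V(t)$ and $T'=V(t')$. If $X\subset T$ then $\mathcal E=0$, so assume $X\not\subset T$.

The function $t'$ vanishes on $X\cap V(t)$. After replacing it by a power, we can write
$$t'=at+h\quad\text{in }\Gamma(P,\mathcal O_P),\qquad h|_X=0 .$$
Put $S=V(t'-h)$. Then $S\supset T$ and $S\cap X=T\cap X$. In particular $S\ne P$, so $S$ is a divisor. We have
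$$\Gamma_S\mathcal E=\Gamma_{S\cap X}\mathcal E=\Gamma_{T\cap X}\mathcal E=\Gamma_T\mathcal E=0.$$
Hence $\mathcal E=({}^\dagger S)\mathcal E$ is $S$-coherent.

Let $z$ be the coordinate of $\widehat{\mathbb A}^1$. Let $\gamma,\iota\colon\mathcal P\to\mathcal P\times\widehat{\mathbb A}^1$ be the graph of a lift of $h$ and the zero section. Then $\gamma(X)=\iota(X)$. The divisors $D=V(t'-z)$ and $D'=V(t')$ of $P\times\mathbb A^1$ satisfy
$$\gamma^{-1}D=S,\qquad \iota^{-1}D=\iota^{-1}D'=\gamma^{-1}D'=T' .$$
We apply 1.1.4 four times.

1. For $(\gamma,D)$: the complex $\gamma_+\mathcal E$ is $D$-coherent. It is supported on $\gamma(X)\subset\iota(P)$.
2. For $(\iota,D)$: we get $\gamma_+\mathcal E\simeq\iota_+\mathcal N$, where $\mathcal N$ is $T'$-coherent.
3. For $(\iota,D')$: the complex $\iota_+\mathcal N$, and hence $\gamma_+\mathcal E$, is $D'$-coherent.
4. For $(\gamma,D')$: the complex $\mathcal E\simeq\gamma^!\gamma_+\mathcal E$ is $T'$-coherent.

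The converse follows by symmetry. For overcoherence, apply this result to the complexes $({}^\dagger Z)f^!\mathcal E$ of 1.1.5, which are supported on $f^{-1}X$. ∎

### 1.3. Isocrystals on the complement of a divisor

The following is a case of [Car06a, 2.1.4], where it is proved with an alteration. We deduce it from 1.1.7(a) and the standard transposition isomorphism [Ber00, §1.3].

**Proposition 1.3.1.** *A coherent $\mathcal D_T$-module $\mathcal G$ which is $\mathcal O_T$-coherent is $T$-overcoherent.*

*Proof.* Smooth extraordinary inverse images of $\mathcal G$ are, up to shift, of the same kind. It therefore suffices to show, locally on $\mathcal P$, that $\mathcal D_Z\otimes_{\mathcal D_T}\mathcal G$ is $\mathcal D_T$-coherent for each divisor $Z\supset T$. This module is the isocrystal $\mathcal G\otimes_{\mathcal O_T}\mathcal O_Z$. Indeed, the natural map between these two coherent $\mathcal D_Z$-modules is an isomorphism outside $Z$.

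For a suitable increasing sequence $n_m\ge m$, put $\mathcal B_m=\widehat{\mathcal B}^{(n_m)}(T)$ and $\mathcal A_m=\mathcal B_m\otimes\mathcal D^{(m)}_{\mathcal P}$. By [Ber96a, 4.4.5–7] we can write $\mathcal G=\varinjlim\mathcal L_{m,\mathbb Q}$, where $\mathcal L_m$ is an $\widehat{\mathcal A}_m$-module which is coherent over $\mathcal B_m$. Let $\mathcal A_m$ act on $\mathcal L_m\otimes_{\mathcal B_m}\mathcal A_m$ by the Leibniz rule. The left $\mathcal A_m$-linear map
$$\mathcal A_m\otimes_{\mathcal B_m}\mathcal L_m\longrightarrow\mathcal L_m\otimes_{\mathcal B_m}\mathcal A_m,\qquad \Delta\otimes x\longmapsto\Delta\cdot(x\otimes1),$$
respects the filtrations by order and is the flip on the graded pieces. Hence it is bijective. Completing, inverting $p$ and passing to the limit gives
$$\mathcal D_T\otimes_{\mathcal O_T}\mathcal G\simeq\mathcal G\otimes_{\mathcal O_T}\mathcal D_T .$$
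Since $\mathcal G$ is finitely presented over $\mathcal O_T$, both sides are coherent left $\mathcal D_T$-modules.

By 1.1.7(a) and 1.1.2, $\mathcal O_Z=({}^\dagger T)\mathcal O_Z$ is $T$-coherent. Tensoring a local presentation of it with $\mathcal G$ gives an exact sequence
$$(\mathcal G\otimes_{\mathcal O_T}\mathcal D_T)^r\longrightarrow(\mathcal G\otimes_{\mathcal O_T}\mathcal D_T)^s\longrightarrow\mathcal G\otimes_{\mathcal O_T}\mathcal O_Z\longrightarrow0 .$$
For $m$ large and up to a power of $p$, its arrows come from $\mathcal A_m$-linear maps between sums of the $p$-adically complete modules $\mathcal L_m\otimes_{\mathcal B_m}\widehat{\mathcal A}_m$ and $\mathcal L_m\otimes_{\mathcal B_m}\widehat{\mathcal B}^{(n_m)}(Z)$. Such maps are $\widehat{\mathcal A}_m$-linear by continuity. So the arrows are $\mathcal D_T$-linear, and $\mathcal G\otimes_{\mathcal O_T}\mathcal O_Z$ is $\mathcal D_T$-coherent. ∎

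## 2. Overcoherent $F$-isocrystals

### 2.1. Definitions and finite étale morphisms

**Definition 2.1.1.** A *frame* $(\mathcal Y,\mathcal P)$ is a morphism $v\colon\mathcal Y\to\mathcal P$ of formal schemes which is a closed immersion into $\mathcal P\setminus T$ for some divisor $T$. Such a divisor is called *adapted*.

Let $X$ be the closure of $Y$, and consider the $T$-coherent complexes supported on $X$. Every adapted divisor meets $X$ in $X\setminus Y$. By 1.2.1, neither this category nor the overcoherence of its objects depends on $T$.

For such a complex put $\widehat{\mathcal E}=v^!\mathcal E$. By 1.1.2 and 1.1.4, this is a coherent complex on $\mathcal Y$. The functor $\mathcal E\mapsto\widehat{\mathcal E}$ commutes with cohomology and kills no non-zero object. It therefore detects isomorphisms, complexes concentrated in degree $0$, and exact sequences of modules. In particular, these notions do not depend on $T$ either.

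We denote by $\mathrm I(\mathcal Y,\mathcal P)$ the category of those $\mathcal E$ for which $\widehat{\mathcal E}$ is a convergent isocrystal placed in degree $0$. Its overcoherent objects form a full subcategory $\mathrm I^{\mathrm{oc}}(\mathcal Y,\mathcal P)$. Both are categories of modules, stable under kernels, cokernels and $F^*$.

Caro's category $\mathrm{Isoc}^{\dagger\dagger}(\mathcal P,T,X/K)$ of *overcoherent isocrystals* [Car06a, 2.2.1] consists of the objects $\mathcal E$ of $\mathrm I^{\mathrm{oc}}(\mathcal Y,\mathcal P)$ for which $\mathbb D_T\mathcal E$ is also $T$-overcoherent. By 1.1.2, one may replace $X$ here by any closed subset with $X\setminus T=Y$.

**2.1.2.** Consider two frames and a commutative square
$$\begin{array}{ccc}\mathcal Y'&\xrightarrow{\ v'\ }&\mathcal P'\\ {\scriptstyle b}\downarrow&&\downarrow{\scriptstyle f}\\ \mathcal Y&\xrightarrow{\ v\ }&\mathcal P\end{array}$$
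with $f$ proper and smooth and $b$ finite étale. If $T$ is adapted to $v$, then $f^{-1}T$ is adapted to $v'$, because $Y'$ is finite over $P\setminus T$.

Let $X'$ be the closure of $Y'$ and put $f^\sharp=\Gamma_{X'}f^!$. By 1.1.1, $f^\sharp$ commutes with $F^*$, and there are isomorphisms compatible with Frobenius
$$v'^!f^\sharp\simeq v'^!f^!\simeq b^*v^!. \tag{2.1.2.1}$$

Let $M'$ and $M$ be coherent complexes on $\mathcal Y'$ and $\mathcal Y$. We call a morphism $u\colon M'\to b^*M$ *universal* if $\alpha\mapsto b^*\alpha\circ u$ is a bijection $\mathrm{Hom}(M,N)\to\mathrm{Hom}(M',b^*N)$ for every coherent complex $N$ on $\mathcal Y$. By 1.1.3, $u$ is then isomorphic to the unit $M'\to b^*b_*M'$. If moreover $M'$ is a convergent isocrystal, then so is $M\simeq b_*M'$, and $u$ is injective because $b_*$ is faithful.

**Proposition 2.1.3.** *In the situation of 2.1.2, the following hold.*

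1. *The functor $f^\sharp$ maps $\mathrm I^{\mathrm{oc}}(\mathcal Y,\mathcal P)$ to $\mathrm I^{\mathrm{oc}}(\mathcal Y',\mathcal P')$.*
2. *For $\mathcal E'\in\mathrm I(\mathcal Y',\mathcal P')$ there is a natural morphism $\eta\colon\mathcal E'\to f^\sharp f_+\mathcal E'$ such that*
$$\mathrm{Hom}(f_+\mathcal E',\mathcal E)\longrightarrow\mathrm{Hom}(\mathcal E',f^\sharp\mathcal E),\qquad\alpha\longmapsto f^\sharp\alpha\circ\eta,$$
*is bijective for every $T$-coherent $\mathcal E$. The morphism $\widehat\eta=v'^!\eta\colon\widehat{\mathcal E'}\to b^*\widehat{f_+\mathcal E'}$ is universal.*
3. *The functor $f_+$ maps $\mathrm I(\mathcal Y',\mathcal P')$ to $\mathrm I(\mathcal Y,\mathcal P)$ and preserves overcoherence.*

*Proof.* Assertion 1 follows from 1.1.5 and (2.1.2.1). Since $\mathcal E'$ is supported on $X'$, the adjunctions of 1.1.3 and 1.1.1 give $\eta$ and the bijection in 2.

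Now restrict to $\mathcal U=\mathcal P\setminus T$ and $f^{-1}\mathcal U$, keeping the same notation. There $f_+\mathcal E'$ is coherent and supported on $Y$. Let $\mathcal N$ be any coherent complex on $\mathcal U$ supported on $Y$. Then $f^\sharp\mathcal N\simeq v'_+b^*\widehat{\mathcal N}$ is coherent. Using 1.1.4, the restricted adjunction, and 1.1.4 again, we get
$$\mathrm{Hom}(\widehat{f_+\mathcal E'},\widehat{\mathcal N})\simeq\mathrm{Hom}(f_+\mathcal E',\mathcal N)\simeq\mathrm{Hom}(\mathcal E',f^\sharp\mathcal N)\simeq\mathrm{Hom}(\widehat{\mathcal E'},b^*\widehat{\mathcal N}).$$
By naturality of (2.1.2.1), the composite is $\alpha\mapsto b^*\alpha\circ\widehat\eta$. Every coherent complex on $\mathcal Y$ is of the form $\widehat{\mathcal N}$, so $\widehat\eta$ is universal.

By 2.1.2, $\widehat{f_+\mathcal E'}$ is then a convergent isocrystal. Together with 1.1.3 and 1.1.5, this gives 3. ∎

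**Corollary 2.1.4.** *If $b$ is the identity, then $f^\sharp\colon\mathrm I^{\mathrm{oc}}(\mathcal Y,\mathcal P)\to\mathrm I^{\mathrm{oc}}(\mathcal Y,\mathcal P')$ is an equivalence with quasi-inverse $f_+$. It induces an equivalence on $F$-objects which commutes with $\mathcal E\mapsto\widehat{\mathcal E}$.*

*Proof.* The unit $\eta$ is invertible, because $\widehat\eta$ is. By (2.1.2.1), $f^\sharp$ detects isomorphisms, so the triangle identity shows that the counit is invertible too. The last assertion follows from the compatibilities with Frobenius in 2.1.2. ∎

### 2.2. Comparison with overconvergent $F$-isocrystals

**Definition 2.2.1.** A smooth affine variety $Y$ is *good* if there are a proper formal scheme $\mathcal Q$, a divisor $H$ of $Q$, and a finite étale morphism $b\colon Y\to W=Q\setminus H$.

**2.2.2.** In this subsection $\mathcal P$ is proper, $T$ is a divisor of $P$, and $Y=X\setminus T$ is a good closed subvariety of $P\setminus T$. Put $\mathcal W=\mathcal Q\setminus H$.

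As $Y$ is smooth and affine, we can choose a lift $\mathcal Y$ and lifts $v\colon\mathcal Y\to\mathcal P$ and $b\colon\mathcal Y\to\mathcal W$. The latter is finite étale. Embed $\mathcal Y$ in $\mathcal R=\mathcal P\times\mathcal Q$ by $(v,b)$. The two projections give squares as in 2.1.2:
$$(\mathcal Y,\mathcal P)\xleftarrow{\ f\ }(\mathcal Y,\mathcal R)\xrightarrow{\ g\ }(\mathcal W,\mathcal Q).$$
The first square uses the divisor $T\times Q$ and the second uses $P\times H$. It is Proposition 1.2.1 that ensures that they involve the same categories in the middle.

By 1.1.6 and 1.3.1, we have, compatibly with Frobenius,
$$\mathrm I(\mathcal W,\mathcal Q)=\mathrm I^{\mathrm{oc}}(\mathcal W,\mathcal Q)\simeq\mathrm{Isoc}^\dagger(W/K). \tag{2.2.2.1}$$

**Lemma 2.2.3.** *Let $(\mathcal E,\Phi)$ be an $F$-object of $\mathrm I(\mathcal Y,\mathcal R)$. Then $\mathcal G_0=g_+\mathcal E$ has a Frobenius structure for which $\eta\colon\mathcal E\to g^\sharp\mathcal G_0$ is a morphism of $F$-objects. Moreover, for every $F$-object $(\mathcal G,\Theta)$ of $\mathrm I(\mathcal W,\mathcal Q)$, the map*
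$$\mathrm{Hom}_F(\mathcal E,g^\sharp\mathcal G)\longrightarrow\mathrm{Hom}_F(\widehat{\mathcal E},b^*\widehat{\mathcal G})$$
*is bijective.*

*Proof.* Identify $F^*g^\sharp$ with $g^\sharp F^*$. By 2.1.3, there is a unique $\Psi\colon\mathcal G_0\to F^*\mathcal G_0$ such that
$$g^\sharp\Psi\circ\eta=F^*\eta\circ\Phi .$$
Hence $b^*\widehat\Psi\circ\widehat\eta=F^*\widehat\eta\circ\widehat\Phi$. The morphism $\widehat\eta$ is universal. So is $F^*\widehat\eta\circ\widehat\Phi$, because $F^*$ is an auto-equivalence of coherent complexes on $\mathcal Y$ and on $\mathcal W$, and commutes with $b^*$. Therefore $\widehat\Psi$ is invertible, and so is $\Psi$.

Let $\alpha\colon\mathcal G_0\to\mathcal G$ correspond by adjunction to $\beta\colon\mathcal E\to g^\sharp\mathcal G$. Then $\Theta\circ\alpha$ corresponds to $g^\sharp\Theta\circ\beta$, and $F^*\alpha\circ\Psi$ corresponds to $F^*\beta\circ\Phi$. So $\alpha$ commutes with Frobenius if and only if $\beta$ does. The same argument applies to the universal morphism $\widehat\eta$. We obtain a commutative square with bijective rows:
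$$\begin{array}{ccc}\mathrm{Hom}_F(\mathcal G_0,\mathcal G)&\xrightarrow{\ \sim\ }&\mathrm{Hom}_F(\mathcal E,g^\sharp\mathcal G)\\ \downarrow&&\downarrow\\ \mathrm{Hom}_F(\widehat{\mathcal G}_0,\widehat{\mathcal G})&\xrightarrow{\ \sim\ }&\mathrm{Hom}_F(\widehat{\mathcal E},b^*\widehat{\mathcal G}).\end{array}$$
The left arrow is bijective by (2.2.2.1) and 1.1.7(b). Hence so is the right one. ∎

**Lemma 2.2.4.** *Every object $\mathcal E$ of $\mathrm I(\mathcal Y,\mathcal R)$ fits in an exact sequence*
$$0\longrightarrow\mathcal E\longrightarrow g^\sharp\mathcal G_0\longrightarrow g^\sharp\mathcal G_1,\qquad \mathcal G_0,\mathcal G_1\in\mathrm I(\mathcal W,\mathcal Q).$$
*The same holds in the categories of $F$-objects. In particular, $\mathrm I(\mathcal Y,\mathcal R)=\mathrm I^{\mathrm{oc}}(\mathcal Y,\mathcal R)$.*

*Proof.* Put $\mathcal G_0=g_+\mathcal E$. By 2.1.3 and (2.2.2.1), $g^\sharp\mathcal G_0$ belongs to $\mathrm I^{\mathrm{oc}}(\mathcal Y,\mathcal R)$. The morphism $\eta\colon\mathcal E\to g^\sharp\mathcal G_0$ is injective, because $\widehat\eta$ is (2.1.2). Repeat the construction with the cokernel of $\eta$ to obtain $\mathcal G_1$. For $F$-objects, use 2.2.3 at both steps. Finally, $\mathcal E$ is overcoherent, being the kernel of a morphism of overcoherent modules. ∎

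**Corollary 2.2.5.** *We have $\mathrm I^{\mathrm{oc}}(\mathcal Y,\mathcal P)=\mathrm{Isoc}^{\dagger\dagger}(\mathcal P,T,X/K)$.*

*Proof.* By 2.1.4, an object of $\mathrm I^{\mathrm{oc}}(\mathcal Y,\mathcal P)$ has the form $f_+\mathcal E$ with $\mathcal E\in\mathrm I(\mathcal Y,\mathcal R)$. The complex $\mathbb D_{T\times Q}\mathcal E$ is $(T\times Q)$-coherent. By 1.1.3, its restriction to the complement of $T\times Q$ is $(v,b)_+\mathbb D\widehat{\mathcal E}$. So it belongs to $\mathrm I(\mathcal Y,\mathcal R)$ by 1.1.6, and it is overcoherent by 2.2.4. Hence $\mathbb D_Tf_+\mathcal E\simeq f_+\mathbb D_{T\times Q}\mathcal E$ is $T$-overcoherent. ∎

**Theorem 2.2.6.** *Let $\mathcal P$ be proper and let $Y=X\setminus T$ be good. There is an equivalence of categories*
$$\mathrm{sp}_{Y+}\colon F\text{-}\mathrm{Isoc}^\dagger(Y/K)\xrightarrow{\ \sim\ }F\text{-}\mathrm{Isoc}^{\dagger\dagger}(\mathcal P,T,X/K),$$
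*together with a natural isomorphism of convergent $F$-isocrystals $\widehat{\mathrm{sp}_{Y+}E}\simeq\widehat E$. A functor equipped with such an isomorphism is unique up to unique isomorphism. In particular, it does not depend on $b$.*

*Proof.* By 1.1.7(b), $E\mapsto\widehat E$ is an equivalence from $F\text{-}\mathrm{Isoc}^\dagger(Y/K)$ onto a strictly full subcategory $\mathcal C$ of $F\text{-}\mathrm{Isoc}(Y/K)$. Since this functor is exact, $\mathcal C$ is stable under kernels.

All the assertions follow once we show that $\mathcal E\mapsto\widehat{\mathcal E}$ is an equivalence from $F\text{-}\mathrm{Isoc}^{\dagger\dagger}(\mathcal P,T,X/K)$ onto $\mathcal C$. By 2.2.5, 2.1.4 and 2.2.4, we may replace its source by $F\text{-}\mathrm I(\mathcal Y,\mathcal R)$.

*The functor is fully faithful.* By 2.2.3, the map $\mathrm{Hom}_F(\mathcal E_1,\mathcal E_2)\to\mathrm{Hom}_F(\widehat{\mathcal E}_1,\widehat{\mathcal E}_2)$ is bijective when $\mathcal E_2=g^\sharp\mathcal G$. The general case follows from the sequence 2.2.4 for $\mathcal E_2$, since both sides are left exact in $\mathcal E_2$.

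*Its image lies in $\mathcal C$.* By 2.2.4, $\widehat{\mathcal E}$ is the kernel of a morphism $b^*\widehat{\mathcal G}_0\to b^*\widehat{\mathcal G}_1$. Both terms lie in $\mathcal C$ by (2.2.2.1).

*Its essential image is all of $\mathcal C$.* Let $E\in F\text{-}\mathrm{Isoc}^\dagger(Y/K)$. Use the surjection $b^*b_*E\to E$, and then the analogous surjection onto its kernel. This gives an exact sequence
$$b^*G_1\longrightarrow b^*G_0\longrightarrow E\longrightarrow0,\qquad G_0,G_1\in F\text{-}\mathrm{Isoc}^\dagger(W/K).$$
By the full faithfulness just proved, $b^*\widehat G_1\to b^*\widehat G_0$ comes from a morphism $g^\sharp\mathrm{sp}_*G_1\to g^\sharp\mathrm{sp}_*G_0$. Its cokernel $\mathcal E$ satisfies $\widehat{\mathcal E}\simeq\widehat E$. ∎

**Remark 2.2.7.** The proof gives the module $\mathrm{sp}_{Y+}E$ explicitly, as $f_+$ of the last cokernel. Caro's functor also has the property that characterises ours [Car06a, 2.3.7]. The two therefore agree whenever both are defined.

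### 2.3. The generic equivalence

The strata in [Car06a] are required to have an ideal model. We recall this notion so as to obtain exactly the statements of that paper.

**Definition 2.3.1** ([Car06a, 2.3.1 and 2.3.19]). A smooth affine variety $Y$ *has an ideal model* if $Y\simeq X_0\setminus T_0$, where $X_0$ is a closed subvariety and $T_0$ a divisor of the special fibre of a proper smooth weak formal scheme, and if the following holds locally on $X_0$. There is a smooth closed subvariety $X'\subset\mathbb P^r_{X_0}$ such that:

- the projection $a\colon X'\to X_0$ is surjective, and is finite étale over $Y$;
- the morphism $a^{-1}(Y)\to\mathbb P^r_Y$ lifts to a morphism $Y'^\dagger\to\mathbb P^{r\dagger}_{Y^\dagger}$ of smooth weak formal schemes.

**Lemma 2.3.2.** *Every smooth affine variety $Y$ has a dense principal open subset which is good and has an ideal model.*

*Proof.* Both properties are stable under finite disjoint unions, so assume that $Y=\operatorname{Spec}A$ is integral.

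For the ideal model we argue as in [Car06a, 2.3.18]. Embed $Y$ as a closed subvariety of $\mathbb A^N$ and let $X_0$ be its closure in $\mathbb P^N$. Every non-empty principal open subset of $Y$ is the complement in $X_0$ of a hypersurface of $\mathbb P^N$. By [dJ96, 4.1], there is a generically étale alteration $a\colon X'\to X_0$ with $X'\subset\mathbb P^r_k$ smooth, integral and projective. We view $X'$ as a closed subvariety of $\mathbb P^r_{X_0}$.

Choose a coordinate hyperplane $L\subset\mathbb P^r_k$ not containing $X'$. Then $a(X'\cap L)\ne X_0$ for dimension reasons. Over every sufficiently small non-empty principal open $Y_1\subset Y$, the morphism $a$ is therefore finite étale and $a^{-1}(Y_1)\subset\mathbb A^r_{Y_1}$. Smooth affine varieties, and morphisms between them, have weakly complete lifts [vdP86, §2.4]. So every such $Y_1$ has an ideal model. Replacing $Y$ by one of them, it remains to find a good non-empty principal open subset.

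Since $k$ is perfect, $A$ contains a separating transcendence basis $t=(t_1,\dots,t_d)$ of its fraction field. The domain $A\otimes_{k[t]}k(t)$ is algebraic over $k(t)$. It is therefore equal to $\operatorname{Frac}A$, which is finite separable over $k(t)$. Spreading out, $A[1/h]$ is finite étale over $k[t][1/h]$ for some non-zero $h\in k[t]$. Thus $\operatorname{Spec}A[1/h]$ is good, with $\mathcal Q=\widehat{\mathbb P}^d$. ∎

Combining 2.2.6 and 2.3.2 gives the generic equivalence of [Car06a, 2.3.20].

**Theorem 2.3.3.** *Every smooth variety has a dense affine open subset $Y$ which has an ideal model and satisfies the following. For every presentation $Y=X\setminus T$ in a proper formal scheme $\mathcal P$, the functor $\mathrm{sp}_{Y+}$ is an equivalence from $F\text{-}\mathrm{Isoc}^\dagger(Y/K)$ to $F\text{-}\mathrm{Isoc}^{\dagger\dagger}(\mathcal P,T,X/K)$.* ∎

## 3. Dévissage of overcoherent $F$-complexes

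### 3.1. The theorem and the overholonomic case

In this section $\mathcal P$ is proper and $T$ is a divisor of $P$.

**Definition 3.1.1.** Let $\mathcal E$ be a $T$-coherent $F$-complex with support $X$. Given divisors $T_1,\dots,T_n$ containing $T$, put
$$X_1=X,\qquad X_{i+1}=X_i\cap T_i,\qquad Y_i=X_i\setminus T_i .$$
These divisors form a *dévissage of $\mathcal E$ into overconvergent $F$-isocrystals* if:

1. each $Y_i$ is affine and smooth and has an ideal model;
2. $X_{n+1}\subset T$;
3. each cohomology module of $({}^\dagger T_i)\Gamma_{X_i}\mathcal E$ belongs to $F\text{-}\mathrm{Isoc}^{\dagger\dagger}(\mathcal P,T_i,X_i/K)$, and is the image under $\mathrm{sp}_{Y_i+}$ of an overconvergent $F$-isocrystal on $Y_i$.

We have $\Gamma_{X_i}\mathcal E=\Gamma_{T_1\cap\dots\cap T_{i-1}}\mathcal E$, and condition 2 gives $\Gamma_{T_1\cap\dots\cap T_n}\mathcal E=0$. So these conditions imply all those of [Car06a, 3.1.1], the residual stratum allowed there being empty.

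**Theorem 3.1.2.** *Every $T$-overcoherent $F$-complex $\mathcal E$ on $\mathcal P$ admits a dévissage into overconvergent $F$-isocrystals.*

This contains [Car06a, 3.1.4], which assumes in addition that $\mathbb D_T({}^\dagger T')\mathcal E$ is overcoherent for every divisor $T'$. That assumption was removed in [Car07].

*Proof.* Suppose that $X_i$ has been constructed and is not contained in $T$. The $F$-complex $\mathcal E_i=\Gamma_{X_i}\mathcal E$ is $T$-overcoherent. Choose a dense affine open subset $U\subset P\setminus T$ which meets $X_i$, and put $Y=X_i\cap U$.

We may replace $Y$ by any dense principal open subset, while keeping $U$ affine and dense and keeping $Y=X_i\cap U$. To do so, lift the defining function to $U$, taking the lift to be $1$ on the components of $U$ that miss $X_i$, and invert it. Also, every dense open subset of $Y$ contains a dense principal one, by prime avoidance. We now shrink $Y$ three times.

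First, we make $Y$ smooth, which is possible since $k$ is perfect. Choose a lift $v\colon\mathcal Y\to\mathcal U$ of its closed immersion in $U$. By 1.1.5, the finitely many non-zero cohomology modules of $v^!(\mathcal E_i|_{\mathcal U})$ are overcoherent $F$-modules. Second, using 1.1.7(c), we arrange that they are all convergent isocrystals. Third, using 2.3.2, we arrange that $Y$ is good and has an ideal model.

Put $T_i=P\setminus U$. This is a divisor, being the complement of a dense affine open subset of a smooth separated variety. It contains $T$, and $Y_i=Y$. The cohomology modules of $({}^\dagger T_i)\mathcal E_i$ are $T_i$-overcoherent by 1.1.5. By 2.1.1, they are therefore $F$-objects of $\mathrm I^{\mathrm{oc}}(\mathcal Y,\mathcal P)$. Condition 3 now follows from 2.2.5 and 2.2.6.

Since $Y_i\neq\emptyset$, we have $X_{i+1}\subsetneq X_i$. As $P$ is noetherian, we reach $X_{n+1}\subset T$ after finitely many steps. ∎

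Overholonomic complexes are overcoherent by definition [Car09]. Taking $T=\emptyset$, we obtain [Car06a, 3.1.5].

**Theorem 3.1.3.** *Every overholonomic $F$-complex of $\mathcal D^\dagger_{\mathcal P,\mathbb Q}$-modules admits a dévissage into overconvergent $F$-isocrystals.* ∎
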